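# SIGNS OF LORENTZIAN SPIN NETWORKS AND OF BARRETT–CRANE AMPLITUDES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study integrals of products of spherical functions over configurations of the vertices of a graph in a symmetric space of noncompact type. For hyperbolic 3-space these are the Lorentzian spin networks of quantum gravity. We prove that an integrable graph has nonnegative evaluations for all labels if and only if it has no $K_4$ minor. In particular, the Lorentzian $10j$ symbol takes negative values, which disproves a conjecture of Baez and Christensen. We also show that these signs do not cancel on closed manifolds, as they do in the Riemannian model: every simplicial triangulation of every closed 4-manifold has a labelling with negative Lorentzian Barrett–Crane amplitude.

## 1. INTRODUCTION

In [1] Barrett and Crane defined a state sum model of Lorentzian quantum gravity by means of the kernels
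$$
\varphi_p(x,y)=\frac{\sin\big(p\,d(x,y)\big)}{p\,\sinh d(x,y)},\qquad p\ge 0, \tag{1}
$$
where $d$ is the distance in hyperbolic space $H^3$. Let $\Gamma$ be a finite connected graph with vertex set $V$; loops and multiple edges are allowed. Each edge $e$, going from $s(e)$ to $t(e)$, carries a label $p_e$. We fix one vertex $v_0$ at a base point $o$ and put
$$
I_\Gamma(p)=\int\prod_e\varphi_{p_e}(x_{s(e)},x_{t(e)})\prod_{v\ne v_0}dx_v . \tag{2}
$$
For the complete graph $K_5$ this integral is the *Lorentzian $10j$ symbol*, denoted below by $J(p)$.

Now let the triangles of a triangulated closed 4-manifold $\Delta$ carry positive labels. The five tetrahedra and ten triangles of a 4-simplex $\sigma$ are the vertices and edges of a labelled $K_5$. The amplitude of the labelling is
$$
{\cal A}(\Delta,p)=N(p)\prod_\sigma J(p|_\sigma). \tag{3}
$$
The factor $N(p)$ collects the weights of triangles and tetrahedra and depends on the version of the model. We assume only that $N(p)>0$, as holds for the Perez–Rovelli weights [2]. Four questions arise:

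(a) Does the integral $J(p)$ converge?

(b) Is $J(p)$ always nonnegative?

(c) Is ${\cal A}(\Delta,p)$ always nonnegative?

(d) For which graphs is (2) always nonnegative?

Question (a) has a positive answer [3], [4]. Question (c) asks whether the sum over labellings is free of interference.

For the Riemannian model, Baez and Christensen [5] proved that all closed amplitudes are nonnegative. In their conventions individual $10j$ symbols can be negative, but the signs cancel. Their proof uses ${\rm Spin}(4)=SU(2)\times SU(2)$, and Pfeiffer [6] extended positivity to general graphs.

On the basis of numerical calculations it was conjectured in [5] that the answer to (b), and hence to (c), is positive. Cherrington and Christensen [7] gave further support by proving nonnegativity after integration over the labels. Asymptotics for large labels were studied in [8]–[10]. These papers exhibit oscillating terms, as well as a nonoscillating term from degenerate configurations which dominates the $10j$ symbol in the cases computed there.

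The purpose of this paper is to answer (b), (c) and (d). Our results are as follows.

(I) An integrable graph has nonnegative evaluations for all labels if and only if it has no $K_4$ minor. This holds on every symmetric space of noncompact type and answers (d).

(II) The Lorentzian $10j$ symbol is negative on a nonempty open set of labels. Thus the answer to (b) is negative.

(III) For every simplicial triangulation of a closed 4-manifold, the amplitude (3) takes both signs. Thus the answer to (c) is negative for each such triangulation.

The proofs establish the existence of negative labellings and do not give numerical values for them. They use the classical principle that a function with nonnegative Fourier transform is most singular at the origin. The geometric description of stationary points and the role of degenerate configurations come from [8]–[10].

In sections 2–5 the space is any symmetric space of noncompact type. In sections 6–8 it is $H^3$.

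## 2. SPHERICAL KERNELS AND EVALUATIONS OF GRAPHS

Let $X$ be a symmetric space of noncompact type with base point $o$, and let $G$ be its connected isometry group. We recall the required facts from [11], chapter IV.

Let $\mathfrak a$ be a Cartan subspace and $\rho$ the half-sum of the positive roots, counted with multiplicities. Let $B$ be the Furstenberg boundary with its probability measure $db$, and let $A(x,b)\in\mathfrak a$ be the horospherical distance from $o$. The spherical kernels are
$$
\varphi_\lambda(x,y)=\int_B e^{(\rho+{\rm i}\lambda)A(x,b)}\,e^{(\rho-{\rm i}\lambda)A(y,b)}\,db,\qquad \lambda\in\mathfrak a^* . \tag{4}
$$
The function $A$ is smooth, $A(o,b)=0$, and
$$
|\nabla_x\,\lambda(A(x,b))|=|\lambda| . \tag{5}
$$
The kernel $\varphi_\lambda$ is $G$-invariant, positive definite, and invariant under the action of the Weyl group on $\lambda$. Moreover,
$$
|\varphi_\lambda|\le\varphi_0\le 1,\qquad \varphi_\lambda(y,x)=\varphi_{-\lambda}(x,y)=\overline{\varphi_\lambda(x,y)},\qquad \int_X\varphi_0(o,y)\,dy=\infty .
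$$
For $X=H^3$ we recover (1). In this case $B=S^2$, and (4) becomes
$$
\varphi_p(x,y)=\int_{S^2}P(x,\zeta)^{1+{\rm i}p}P(y,\zeta)^{1-{\rm i}p}\,d\zeta , \tag{6}
$$
where $\nabla_x\log P(x,\zeta)$ is the unit vector at $x$ pointing to $\zeta$.

Let $\cal D$ be the space of smooth $G$-invariant kernels which vanish when $d(x,y)$ is sufficiently large. For $f\in\cal D$ the spherical transform and its inverse are
$$
\hat f(\lambda)=\int_X f(o,y)\varphi_\lambda(y,o)\,dy,\qquad f=\int_{\mathfrak a^*}\hat f(\lambda)\varphi_\lambda\,d\mu(\lambda). \tag{7}
$$
The density of $\mu$ is even, continuous, of polynomial growth, and positive at regular $\lambda$. The transform takes the composition $f\circ g$ of integral kernels to $\hat f\hat g$. If $f(x,y)=f(y,x)$, then $\hat f$ is even.

We need the Paley–Wiener theorem of Helgason and Gangolli: *the transforms of the kernels in $\cal D$ supported in $\{d\le R\}$ are exactly the Euclidean Fourier transforms of the smooth Weyl-invariant functions on $\mathfrak a$ supported in the ball of radius $R$.*

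Let ${\cal P}=\{f\in{\cal D}:\hat f\ge 0\}$. By the Plancherel theorem, these are precisely the positive definite kernels in $\cal D$. Hence $\cal P$ is closed under transposition, composition, pointwise multiplication, and multiplication by any $\varphi_\lambda$. If $u\in\cal D$ is real and symmetric, then $u\circ u\in\cal P$. Choosing $u\ge0$ suitably, we see that $\cal P$ contains

* nonnegative kernels $\delta_m$ with $\int\delta_m(o,y)\,dy=1$ and supports shrinking to the diagonal;
* for each $R$, a nonnegative symmetric kernel which is positive on $\{d\le R\}$.

We define $I_\Gamma(\lambda)$ by (2), with labels $\lambda_e\in\mathfrak a^*$. We define $I_\Gamma[f]$ by the same formula with kernels $f_e\in\cal D$ in place of $\varphi_{\lambda_e}$. Since $G$ is unimodular, neither integral depends on the choice of $v_0$.

The graph is called *integrable* if $I_\Gamma(0)<\infty$. In this case $I_\Gamma(\lambda)$ is bounded and continuous. By (7) and Fubini's theorem,
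$$
I_\Gamma[f]=\int I_\Gamma(\lambda)\prod_e\hat f_e(\lambda_e)\,d\mu(\lambda_e). \tag{8}
$$

Below, $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$. We use the nonstationary and stationary phase estimates, uniform in compact families, from [12], section 7.7.

## 3. GRAPHS WITHOUT A $K_4$ MINOR

**Proposition 1.** *If an integrable graph $\Gamma$ has no $K_4$ minor, then $I_\Gamma(\lambda)\ge0$ for all labels.*

*Proof.* We first show that $I_\Gamma[f]\ge0$ when all $f_e\in\cal P$, using the usual series and parallel reductions.

By invariance, an evaluation is the product of the evaluations of the blocks of the graph. A bridge would contribute the factor $\int\varphi_0=\infty$ to $I_\Gamma(0)$, so there are no bridges. A loop contributes $f_e(o,o)\ge0$.

Consider a block with two vertices and at least two edges. After multiplying and transposing kernels, its evaluation has the form
$$
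\int_X f(o,y)g(y,o)\,dy=\int\hat f\hat g\,d\mu\ge0,\qquad f,g\in{\cal P}.
$$

For a block with at least three vertices, first merge parallel edges by multiplying their kernels. A simple graph without a $K_4$ minor has a vertex of degree at most two ([13], section 7.3). In our block its degree is exactly two. Integration over this vertex replaces two kernels by their composition. The result is a smaller block, which is not a bridge and has no $K_4$ minor, and all its kernels lie in $\cal P$. Induction gives $I_\Gamma[f]\ge0$.

Now choose a radial function $\psi\ge0$ on $\mathfrak a^*$ which is the Euclidean Fourier transform of a smooth compactly supported function, with $\psi(0)>0$. Let $\lambda_e$ be regular. By the Paley–Wiener theorem,
$$
\nu\longmapsto\sum_w\psi\big(m(\nu-w\lambda_e)\big),
$$
with $w$ running over the Weyl group, is the transform of a kernel in $\cal P$. Normalize it to have $\mu$-integral one. As $m\to\infty$, the resulting probability measures concentrate on the orbit of $\lambda_e$. Hence (8) gives $I_\Gamma(\lambda)\ge0$ for regular labels, and continuity gives it for all labels. The proposition is proved.

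## 4. THE TETRAHEDRAL GRAPH

We number the vertices of $K_4$ by $0,1,2,3$ and put $x_0=o$. The edges $01,02,03$ are called *inner*, and the edges $12,23,31$ *outer*. They are oriented as written. For $x=(x_1,x_2,x_3)\in X^3$, let $r(x)\in\mathbb R^6$ be the vector of the six distances $r_e(x)$.

For a real function $a\in C_c^\infty(X^3)$ put
$$
T_a(\lambda)=\int_{X^3}a(x)\prod_e\varphi_{\lambda_e}(x_{s(e)},x_{t(e)})\,dx .
$$
This function is bounded, and $T_a(-\lambda)=\overline{T_a(\lambda)}$. We shall study it in the region
$$
\sum_{e\ {\rm inner}}|\lambda_e|^2>3\sum_{e\ {\rm outer}}|\lambda_e|^2 . \tag{9}
$$

**Lemma 1.** *Let $\Omega$ be a compact set of labellings satisfying (9). There is $\varepsilon>0$ such that, for every $a$ supported in $\{d(o,x_i)\le2\varepsilon,\ i=1,2,3\}$,*
$$
T_a(t\lambda)=O(t^{-\infty})
$$
*uniformly for $\lambda\in\Omega$.*

*Proof.* By (4), $T_a(t\lambda)$ is an oscillatory integral over $X^3\times B^6$ with a fixed smooth amplitude and with phase $tS$, where
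$$
S=\sum_e\lambda_e\big(A(x_{s(e)},b_e)-A(x_{t(e)},b_e)\big).
$$
Let $v_e$ be the gradient at $o$ of $\lambda_e(A(\cdot,b_e))$. Then $|v_e|=|\lambda_e|$ by (5). If $\nabla_xS$ vanishes at $x=(o,o,o)$, then
$$
v_{01}=v_{12}-v_{31},\qquad v_{02}=v_{23}-v_{12},\qquad v_{03}=v_{31}-v_{23}.
$$
It follows that
$$
\sum_{e\ {\rm inner}}|v_e|^2=3\sum_{e\ {\rm outer}}|v_e|^2-|v_{12}+v_{23}+v_{31}|^2,
$$
which contradicts (9). By compactness, $|\nabla_xS|$ is bounded away from zero near $(o,o,o)$, uniformly on $\Omega\times B^6$. Repeated integration by parts gives the estimate. The lemma is proved.

The next lemma is the place where negative curvature enters.

**Lemma 2.** *There are a configuration $x^*$ of four distinct points and a smooth function $D$ on a neighbourhood $U$ of $r^*=r(x^*)$ with the following properties:*

(i) *$D(r^*)=0$, and $D(r(x))\ge0$ whenever $r(x)\in U$;*

(ii) *the components of $\xi=\nabla D(r^*)$ are nonzero, and their absolute values satisfy (9).*

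*Proof.* Let $-\kappa<0$ be the minimum of the sectional curvature of $X$. Then $X$ contains a totally geodesic plane of constant curvature $-\kappa$. For irreducible $X$ this is the noncompact dual of Helgason's theorem on totally geodesic spheres of maximal curvature [14]. In general, take an irreducible factor in which the minimum is attained.

In such a plane through $o$, choose $x_1^*,x_2^*,x_3^*$ at distance one from $o$, in directions making angles $2\pi/3$ with one another.

For $r$ near $r^*$, consider the triangle with sides $r_{0i},r_{0j},r_{ij}$ in the plane of curvature $-\kappa$. Let $\gamma_{ij}(r)$ be its angle opposite to $r_{ij}$, and put
$$
D=2\pi-\gamma_{12}-\gamma_{23}-\gamma_{31}.
$$
By Toponogov's theorem [15], $\gamma_{ij}(r(x))$ does not exceed the actual angle at $o$ between $x_i$ and $x_j$. The three pairwise angles between three unit vectors have sum at most $2\pi$. This proves (i).

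At $r^*$ the three triangles are congruent and isosceles. Their base angle $\omega$ is less than $\pi/6$, because their angle sum is less than $\pi$. The first variation of length gives
$$
dr_{ij}=\cos\omega\,(dr_{0i}+dr_{0j})+h\,d\gamma_{ij},\qquad h>0,
$$
with the same $h$ for all three triangles. Thus $\xi_e=2\cos\omega/h$ on inner edges and $\xi_e=-1/h$ on outer edges. Since $4\cos^2\omega>3$, we obtain (ii). The lemma is proved.

**Lemma 3.** *Let $\chi\in C_c^\infty(0,\infty)$, and put $F_s(x,y)=\chi(d(x,y))e^{{\rm i}s\,d(x,y)}$ for $s\in\mathbb R$. Then $\hat F_s(\lambda)$ is even in $\lambda$ and bounded uniformly in $s$ and $\lambda$. For every $c>0$ and $N$,*
$$
|\hat F_s(\lambda)|\le C_{c,N}(1+|s|+|\lambda|)^{-N}\quad\text{if}\quad \big||s|-|\lambda|\big|\ge c(|s|+|\lambda|).
$$

*Proof.* The kernel $F_s$ is symmetric and $|\varphi_\lambda|\le1$, which gives the first assertion. By (4) and (7), $\hat F_s(\lambda)$ is an integral over $X\times B$ with phase $s\,d(o,y)+\lambda(A(y,b))$. Its amplitude is fixed, smooth, and compactly supported away from $y=o$. By (5), the $y$-gradient of the phase has length at least $\big||s|-|\lambda|\big|$. Integration by parts gives the estimate. The lemma is proved.

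**Proposition 2.** *Let $a\in C_c^\infty(X^3)$, $a\ge0$ and $a(x^*)>0$. Then ${\rm Re}\,T_a(\lambda)<0$ for some $\lambda$.*

*Proof.* Suppose that ${\rm Re}\,T_a\ge0$ everywhere. Choose $0<\delta<\min_e|\xi_e|/3$ so small that (9) holds on the compact set
$$
\Omega=\{\lambda:\ \big||\lambda_e|-|\xi_e|\big|\le3\delta\ \text{ for all }e\}.
$$
Let $\varepsilon$ be given by Lemma 1. For large $t$ put
$$
\Sigma_{e,t}=\{\nu\in\mathfrak a^*:\ \big||\nu|-t|\xi_e|\big|\le2\delta t\},\qquad \Sigma_t=\prod_e\Sigma_{e,t}.
$$
We also write $\mu$ for the product measure on labellings.

*Step 1.* We show that
$$
\int_{\Sigma_t}{\rm Re}\,T_a\,d\mu=O(t^{-\infty}). \tag{10}
$$
Take $\psi$ as in section 3, with inverse Fourier transform supported in the ball of radius $\varepsilon$. Let $h_{e,t}$ be the Euclidean convolution of $\psi$ with the indicator function of $\Sigma_{e,t}$. These functions are nonnegative and uniformly bounded. For large $t$ they are bounded below on $\Sigma_{e,t}$ by a positive constant independent of $t$. Since $\psi$ decreases rapidly,
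$$
h_{e,t}(\nu)\le C_N(t+|\nu|)^{-N}\quad\text{if}\quad\big||\nu|-t|\xi_e|\big|\ge3\delta t. \tag{11}
$$
By the Paley–Wiener theorem, $h_{e,t}$ is the transform of a kernel $k_{e,t}$ supported in $\{d\le\varepsilon\}$.

Choose a real $a_0\in C_c^\infty(X^3)$ which equals $a$ when all $d(o,x_i)\le\varepsilon$ and has the support required in Lemma 1. Then
$$
\int T_a\prod_eh_{e,t}\,d\mu=\int a\prod_ek_{e,t}\,dx=\int a_0\prod_ek_{e,t}\,dx=\int T_{a_0}\prod_eh_{e,t}\,d\mu .
$$
In the last integral, the part over $t\Omega$ is $O(t^{-\infty})$ by Lemma 1. Outside $t\Omega$, at least one factor satisfies (11), and the integrals of the other factors grow at most polynomially in $t$. Hence the whole integral is $O(t^{-\infty})$.

The real part of the first integrand is nonnegative by assumption. We may therefore restrict it to $\Sigma_t$, and (10) follows.

*Step 2.* Choose $\chi\in C_c^\infty(0,\infty)$ equal to one near all the numbers $r_e^*$. For $\eta\in\mathbb R^6$ put
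$$
M(\eta)=\int a(x)\,e^{{\rm i}\eta\cdot r(x)}\prod_e\chi(r_e(x))\,dx .
$$
We claim that
$$
M(\eta)=O(t^{-\infty})\quad\text{uniformly on the cube}\quad Q_t=\{\eta:\ |\eta_e-t\xi_e|\le\delta t\ \text{ for all }e\}. \tag{12}
$$
The functions $\hat F_s$ and the measure $\mu$ are even, while ${\rm Im}\,T_a$ is odd. Thus (7) gives
$$
M(\eta)=\int{\rm Re}\,T_a(\lambda)\prod_e\hat F_{\eta_e}(\lambda_e)\,d\mu .
$$
The part over $\Sigma_t$ is $O(t^{-\infty})$ by (10), since ${\rm Re}\,T_a\ge0$.

If $\eta\in Q_t$ and $\lambda_e\notin\Sigma_{e,t}$, then $\big||\eta_e|-|\lambda_e|\big|\ge\delta t$, and $|\eta_e|$ is comparable to $t$. Lemma 3 bounds the corresponding factor by $C_N(t+|\lambda_e|)^{-N}$. By the same lemma, the integrals of the absolute values of the other factors grow at most polynomially. This proves (12).

*Step 3.* Choose $g\in C_c^\infty(U)$ with $g\ge0$ and $g(r^*)>0$. Take its support so small that $\chi(r_e)=1$ and $|\partial_eD-\xi_e|\le\delta/2$ there, for all $e$. Write
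$$
g(r)e^{{\rm i}tD(r)}=\int_{\mathbb R^6}E_t(\eta)e^{{\rm i}\eta\cdot r}\,d\eta .
$$
The functions $E_t$ are uniformly bounded. Outside $Q_t$, nonstationary phase gives $|E_t(\eta)|\le C_N(t+|\eta|)^{-N}$. Since $M$ is bounded, (12) implies
$$
\int a(x)g(r(x))e^{{\rm i}tD(r(x))}\,dx=\int E_t(\eta)M(\eta)\,d\eta=O(t^{-\infty}). \tag{13}
$$

Let $\tau$ be the image of the positive measure $a(x)g(r(x))\,dx$ under $D\circ r$. By (13) and its complex conjugate, the Fourier transform of $\tau$ decreases rapidly. Therefore $\tau$ has a smooth density. By Lemma 2 this density vanishes on the negative half-line. Hence $\tau([0,s])=O(s^N)$ for every $N$ as $s\to0$.

On the other hand, $D\circ r$ is smooth near $x^*$ and vanishes at $x^*$. So $0\le D\circ r\le s$ on a ball about $x^*$ of radius proportional to $s$. Since $a(x^*)g(r^*)>0$, this gives
$$
\tau([0,s])\ge c\,s^{3\dim X},\qquad c>0,
$$
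for small $s$. This contradiction proves the proposition.

## 5. THE CLASSIFICATION THEOREM

**Theorem 1.** *Let $X$ be a symmetric space of noncompact type and $\Gamma$ an integrable graph. If $\Gamma$ has no $K_4$ minor, then $I_\Gamma(\lambda)\ge0$ for all labels. If $\Gamma$ has a $K_4$ minor, then ${\rm Re}\,I_\Gamma(\lambda)<0$ on a nonempty open set of labels.*

*Proof.* The first assertion is Proposition 1. Suppose that $\Gamma$ has a $K_4$ minor and that ${\rm Re}\,I_\Gamma\ge0$ everywhere. By (8),
$$
{\rm Re}\,I_\Gamma[f]\ge0\quad\text{whenever all }f_e\in{\cal P}. \tag{14}
$$

Since $\Gamma$ is connected, the branch sets of the minor can be enlarged to a partition $V=V_0\cup V_1\cup V_2\cup V_3$ into connected, pairwise adjacent sets. Choose a rooted spanning tree in each $V_i$, and fix the root of $V_0$ at $o$. Let $m_{ij}\ge1$ be the number of edges between $V_i$ and $V_j$, and select one of these edges.

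Take a nonnegative symmetric $w\in\cal P$ which is positive on $\{d\le\max_er_e^*\}$. We assign kernels as follows:

* $\delta_m$ to the edges of the four trees;
* $w\varphi_{\lambda_{ij}}$ to the six selected edges, transposed where the orientation requires it;
* $w$ to all remaining edges.

All these kernels belong to $\cal P$. As $m\to\infty$, the kernels $\delta_m$ concentrate the vertices of each tree at its root. Thus $I_\Gamma[f]$ tends to $w(o,o)^kT_a(\lambda)$, where $k$ counts the nontree edges inside the sets $V_i$, and
$$
a(x)=\prod_{i<j}w(x_i,x_j)^{m_{ij}} .
$$
This function is smooth, nonnegative, compactly supported, and positive at $x^*$. By (14), ${\rm Re}\,T_a\ge0$ everywhere, contrary to Proposition 2.

Hence ${\rm Re}\,I_\Gamma$ takes a negative value, and by continuity it is negative on an open set. The theorem is proved.

## 6. THE LORENTZIAN $10j$ SYMBOL

From now on $X=H^3$. All evaluations are then real and even in each label. The following convergence argument, by spanning trees, follows the method of [4].

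**Lemma 4.** *The graph $K_5$ is integrable, and $J$ is real analytic on $\mathbb R^{10}$.*

*Proof.* For $|{\rm Im}\,p|\le1/10$, formula (1) gives
$$
|\varphi_p|\le f:=\frac{d\,e^{d/10}}{\sinh d}.
$$
The radial volume density is $4\pi\sinh^2d$, so $f\in L^{5/2}(H^3)$. Each edge of $K_5$ meets two vertices. The inequality of arithmetic and geometric means therefore gives
$$
\prod_ef_e=\prod_v\Big(\prod_{e\ni v}f_e\Big)^{1/2}\le\frac15\sum_v\prod_{e\ni v}f_e^{5/2}.
$$
Each product on the right corresponds to a star and has integral $(\int f^{5/2})^4$. Thus (2) has an integrable majorant on the product of the strips $|{\rm Im}\,p_e|\le1/10$, and it is holomorphic in the interior. The lemma is proved.

Since $J(0)>0$ and $K_5$ contains $K_4$, Theorem 1 gives the following result.

**Corollary.** *The Lorentzian $10j$ symbol takes both signs on $(0,\infty)^{10}$.*

## 7. A REGION OF POSITIVITY

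To exclude cancellation of signs in (3), we need labellings for which the sign of $J$ is known. Number the vertices of $K_5$ by $0,\ldots,4$. Let $J(\alpha;\beta)$ be the symbol with labels $\alpha_1,\ldots,\alpha_4$ on the edges at $0$ and with the label $\beta$ on the other six edges. Put
$$
\Theta(\alpha)=\int_{H^3}\prod_{i=1}^4\varphi_{\alpha_i}(o,x)\,dx .
$$

This continuous function is strictly positive. Indeed, the identity $\int_0^\infty\sin(ks)\,ds/\sinh s=\frac\pi2\tanh\frac{\pi k}2$ gives the evaluation of the theta graph (see [1]):
$$
\theta(p,q,r):=\int_{H^3}\varphi_p\varphi_q\varphi_r\,dx=\frac{\pi^2\sinh\pi p\,\sinh\pi q\,\sinh\pi r}{2pqr\prod_{\pm,\pm}\cosh\frac\pi2(p\pm q\pm r)}>0 .
$$
The Plancherel formula for the sine transform then gives
$$
\Theta(\alpha)=\frac1{2\pi^2}\int_0^\infty\theta(\alpha_1,\alpha_2,r)\,\theta(\alpha_3,\alpha_4,r)\,r^2dr>0 .
$$

**Proposition 3.** *There is a constant $c>0$ such that*
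$$
J(\alpha;\beta)=c\,\Theta(\alpha)\beta^{-9}+O(\beta^{-10}),\qquad\beta\to\infty,
$$
*uniformly for $\alpha$ in any cube $[0,L]^4$. In particular, $J(\alpha;\beta)>0$ on this cube for all sufficiently large $\beta$.*

*Proof.* We first remove the configurations of large diameter and then apply stationary phase. The indices $i,j,k,l$ are distinct elements of $\{1,2,3,4\}$, and $d_{ij}=d(x_i,x_j)$.

*Step 1.* Consider the twelve functions
$$
g_{i;jk}=\log\frac{\cosh d_{ij}\cosh d_{ik}}{\cosh d_{jk}} .
$$
If $\gamma$ is the angle at $x_i$ between $x_j$ and $x_k$, the cosine law gives
$$
e^{-g_{i;jk}}=1-\tanh d_{ij}\tanh d_{ik}\cos\gamma .
$$
Thus $g_{i;jk}\ge3$ implies that $d_{ij},d_{ik}>1$ and
$$
|\nabla_{x_i}d_{ij}-\nabla_{x_i}d_{ik}|<\tfrac12 . \tag{15}
$$
Also $g_{i;jk}+g_{j;ik}=2\log\cosh d_{ij}$. Hence the six distances are bounded on the set where all $g_{i;jk}\le4$.

The functions $u=\cosh d(\cdot,y)$ and $u=1/P(\cdot,\zeta)$ satisfy $|\nabla u|\le u$, and their Hessians are $u$ times the metric. Consequently, all covariant derivatives of positive order of $\log\cosh d(\cdot,y)$ and $\log P(\cdot,\zeta)$ are bounded uniformly. The same holds for $d(\cdot,y)$ on $\{d\ge1\}$. By (6), each derivative of $\varphi_{\alpha_i}$ is bounded by a constant times $\varphi_0$, uniformly for $\alpha_i\in[0,L]$.

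Using products of smooth cutoffs of the functions $g_{i;jk}$, write
$$
1=\chi_0+\sum\chi_{i;jk}.
$$
Here $\chi_0=1$ when all $g_{i;jk}\le3$, and $\chi_0=0$ when some $g_{i;jk}\ge4$. The function $\chi_{i;jk}$ is supported in $\{g_{i;jk}\ge3\}$. All these functions are invariant and have bounded derivatives in each variable.

Consider the part of $J(\alpha;\beta)$ cut out by $\chi_{i;jk}$, with $x_0=o$. Expand the sines on the edges $ij$ and $ik$ into exponentials, and use (6) on the edge $il$. As a function of $x_i$, each resulting term has phase $\beta S$, where
$$
S=\pm d_{ij}\pm d_{ik}+\log P(x_i,\zeta).
$$
By (15), the gradient of the first two terms has length less than $1/2$ or greater than $3/2$. The gradient of the third has length one. Thus $|\nabla_{x_i}S|\ge1/2$.

The factors of the amplitude depending on $x_i$, and all their derivatives in $x_i$, are bounded together by constant multiples of
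$$
\varphi_0(o,x_i)\,\varphi_0(x_i,x_j)\,\varphi_0(x_i,x_k)\,P(x_i,\zeta).
$$
Multiply this by $P(x_l,\zeta)$ and by $\varphi_0$ on the remaining six edges. The integral of the result over all variables is $J(0)<\infty$. We can therefore integrate by parts in $x_i$ any number of times. There are no terms at infinity, because the vector fields involved and their divergences are integrable on the complete manifold $H^3$. Hence this part of $J$ is $O(\beta^{-\infty})$.

*Step 2.* In the part cut out by $\chi_0$, we fix $x_1=o$ instead and integrate first over $x_0$. This gives the factor
$$
F_\alpha(x_1,\ldots,x_4)=\int_{H^3}\prod_{i=1}^4\varphi_{\alpha_i}(x_0,x_i)\,dx_0 .
$$
Since $\varphi_0\in L^4(H^3)$, this function is smooth, with derivatives bounded uniformly for $\alpha\in[0,L]^4$. Its value at $(o,o,o,o)$ is $\Theta(\alpha)$.

Using (6) on the six remaining edges, we obtain an oscillatory integral with compactly supported amplitude on $(H^3)^3\times(S^2)^6$. Its phase is $\beta S$, where now
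$$
S=\sum_{i<j}\big(\log P(x_i,\zeta_{ij})-\log P(x_j,\zeta_{ij})\big).
$$

Let us find the critical points. The function $S$ is invariant under isometries acting on all variables, so at a critical point its derivative in $x_1$ vanishes too. At each $x_i$, the three unit vectors pointing to the adjacent points $\zeta$, taken with suitable signs, therefore have sum zero.

If $x_i\ne x_j$, the corresponding summand of $S$ equals $\log(\cosh d_{ij}-\sinh d_{ij}\cos\vartheta)$, where $\vartheta$ is the angle at $x_i$ between $x_j$ and $\zeta_{ij}$. It is stationary in $\zeta_{ij}$ only at the endpoints of the geodesic through $x_i$ and $x_j$.

It follows that whenever $x_j\ne x_i$ and $x_k\ne x_i$, the angle between them at $x_i$ is $\pi/3$ or $2\pi/3$. In particular, $x_j\ne x_k$. If the four points did not all coincide, we would thus obtain a nondegenerate triangle with all angles at least $\pi/3$. This is impossible in $H^3$. Hence all $x_i=o$ at every critical point.

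*Step 3.* Let $y\in\mathbb R^9$ be normal coordinates of $(x_2,x_3,x_4)$ at $(o,o,o)$. Regard the $\zeta_{ij}$ as unit vectors at $o$, and put $\zeta_{ji}=-\zeta_{ij}$. Then
$$
S=\langle y,C(\zeta)\rangle+O(|y|^2),\qquad C_i(\zeta)=\sum_{j\ne i}\zeta_{ij},\quad i=2,3,4 .
$$
The equation $C=0$ expresses $\zeta_{12},\zeta_{13},\zeta_{14}$ as the pairwise differences of $\zeta_{23},\zeta_{34},\zeta_{42}$. Its solutions therefore correspond to regular tetrahedra with unit edges and with vertices $0,\zeta_{23},\zeta_{34},\zeta_{42}$. In particular, solutions exist.

At a solution, the kernel of $dC$ consists of the variations preserving the Gram matrix of these three independent vectors. It has dimension three, so $dC$ has rank $12-3=9$.

The critical set is thus a compact manifold of codimension 18, on which $S=0$. The transverse Hessian has the block form
$$
\begin{pmatrix}H&Z\\ Z^{\rm T}&0\end{pmatrix}
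$$
with an invertible $9\times9$ matrix $Z$. It is nondegenerate. Its signature is zero, as one sees by scaling $H$ to zero.

On the critical manifold the amplitude equals $\Theta(\alpha)$. Stationary phase now gives the asserted expansion with a positive constant $c$. The proposition is proved.

## 8. AMPLITUDES OF TRIANGULATIONS

**Theorem 2.** *For every finite four-dimensional simplicial complex $\Delta$, the product*
$$
\Pi(p)=\prod_\sigma J(p|_\sigma)
$$
*over its 4-simplices takes each sign on a nonempty open set of positive labellings. In particular, every simplicial triangulation of a closed 4-manifold has labellings with ${\cal A}(\Delta,p)<0$.*

*Proof.* By the Corollary, there is $L_0$ such that $J$ takes both signs on $(0,L_0)^{10}$. Using Proposition 3 twice, choose $\beta_1>0$, then $L>\max(L_0,\beta_1)$, and then $\beta_2>0$, so that
$$
J(\alpha;\beta_1)>0\ \text{ on }[0,L_0]^4,\qquad J(\alpha;\beta_2)>0\ \text{ on }[0,L]^4 . \tag{16}
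$$

Fix a 4-simplex $\sigma$. Denote its ten labels by $q=(q_e)$ and the remaining labels by $z$. Any other 4-simplex shares with $\sigma$ either the four triangles of one tetrahedron, or exactly one triangle, or no triangle.

By (16) and compactness, the symbols of the first kind are positive for all $q\in[0,L]^{10}$, provided that all entries of $z$ are sufficiently close to $\beta_2$.

The product of the symbols of the other two kinds has the form $\prod_eu_e(q_e,z)$, where factors independent of $q$ are included in one of the $u_e$. By Lemma 4 the functions $u_e$ are real analytic. They are not identically zero, since $J(0)>0$. We can therefore fix $z$ near $(\beta_2,\ldots,\beta_2)$ so that each $u_e(\cdot,z)$ has only isolated zeros.

Suppose that $\Pi$ does not change sign on positive labellings. Then neither does
$$
J(q)\prod_eu_e(q_e,z),\qquad q\in(0,L)^{10}. \tag{17}
$$

Take an edge $e$ of $K_5$ and one of its endpoints $v$. By (16), $J(q)>0$ whenever the four labels at $v$ lie in $[0,L_0]$ and the other six are sufficiently close to $\beta_1$. Fix the nine labels other than $q_e$ in this region, keeping them in $(0,L)$ and avoiding the zeros of their factors in (17). Letting $q_e$ vary, we see that $u_e(\cdot,z)$ does not change sign on $(0,L_0)$.

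This holds for every $e$. Hence the product of the $u_e$ has one strict sign on a dense subset of $(0,L_0)^{10}$. By (17) and continuity, $J$ does not change sign on that cube. This contradicts the choice of $L_0$.

Thus $\Pi$ takes both signs, and by continuity it takes each of them on an open set. The theorem is proved.

Consequently, whenever the amplitude (3) of such a triangulation is absolutely integrable over the labels, the nonnegativity of its integral proved in [7] involves cancellation between labellings of opposite signs.
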